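\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fL}{\mathfrak{L}}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Counting joints with multiplicities by a determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Take $L$ lines in $\R^3$, and write $N(x)$ for the number of non-coplanar triples of them that meet at $x$. Iliopoulou proved that $\sum_x N(x)^{1/2}=O(L^{3/2})$. We give a short, elementary proof, which works in every dimension and yields the constant $1$. It consists of comparing the orders of vanishing of one explicit polynomial, the multivariate Vandermonde determinant, at tuples of joints. In the last section the same argument is applied to algebraic curves, singular points included.
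\end{abstract}

\maketitle

\section{Introduction}

Let $\fL$ be a collection of $L$ lines in $\R^n$, where $n\geq 2$. For $x\in\R^n$, let $N(x)$ count the unordered $n$-tuples of lines of $\fL$ that contain $x$ and have linearly independent directions. When $N(x)>0$, we call $x$ a \emph{joint} of \emph{multiplicity} $N(x)$. The joints form a finite set $J$.

The study of $|J|$ began with Chazelle et al.\ \cite{CEG}, and Wolff \cite{Wolff} related it to the Kakeya problem. Building on Dvir's polynomial method \cite{Dvir}, Guth and Katz \cite{GK} obtained the sharp bound $|J|=O(L^{3/2})$ in $\R^3$. The bound $O(L^{n/(n-1)})$ in $\R^n$ is due to Kaplan, Sharir and Shustin \cite{KSS} and to Quilodr\'an \cite{Q}.

Carbery asked whether this bound survives when each joint is given the weight $N(x)^{1/(n-1)}$. Iliopoulou \cite{Il} showed that it does in $\R^3$, using polynomial partitioning, the Szemer\'edi--Trotter theorem, a count of critical lines and induction on $L$. Zhang \cite{Zh} then settled the question in all dimensions and over all fields. Tidor, Yu and Zhao \cite{TYZ} gave another proof, which extends to varieties and gives the constant stated below. Our purpose is to prove this result more simply.

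\begin{theorem}\label{main}
Any $L$ lines in $\R^n$ satisfy
\[
\sum_{x\in J}N(x)^{\frac1{n-1}}\leq L^{\frac n{n-1}}.
\]
In particular, $\sum_{x\in J}N(x)^{1/2}\leq L^{3/2}$ in $\R^3$.
\end{theorem}

The theorem follows from the next statement by counting.

\begin{proposition}\label{prop}
Let $J\subset\R^n$ be finite, let $D\geq1$ be an integer, and let $m(x)$, $x\in J$, be positive integers with sum $\binom{D+n}{n}$. Then there are integers $a(x,l)\geq0$, one for each $x\in J$ and each line $l$ through $x$, such that
\begin{itemize}
\item[(i)] $\sum_{x\in J\cap l}a(x,l)\leq D$ for every line $l$;
\item[(ii)] $m(x)\leq\prod_{k=1}^n\big(a(x,l_k)+1\big)$ whenever $l_1,\dots,l_n$ pass through $x$ and have linearly independent directions.
\end{itemize}
\end{proposition}

Weights with these two properties are a known route to Theorem \ref{main}. They go back to Yu and Zhao \cite{YZ} and to \cite{TYZ}, and limiting forms of Proposition \ref{prop} are stated by Tang \cite{Tang} and by Chao and Yu \cite[Theorem 3.1]{CY}. What is new here, as far as we know, is the way they are obtained.

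In both \cite{Zh} and \cite{TYZ}, a polynomial is found by parameter counting, and most of the work lies in choosing the conditions imposed on it. Zhang constructs at each joint a flag of subspaces adapted to the lines, and then follows the lowest Taylor terms through changes of coordinates. Tidor, Yu and Zhao collect conditions in an order governed by ``handicaps''. They prove a vanishing lemma, show that the outcome depends monotonically and continuously on the handicaps, and then optimise the handicaps.

We impose no conditions and optimise nothing. We list each $x$ exactly $m(x)$ times and consider the Vandermonde determinant at this list. The weight $a(x,l)$ is the amount by which its order of vanishing drops when one copy of $x$ slides along $l$. Property (i) then comes from the three-term Pl\"ucker relation, and property (ii) from the fact that a non-zero determinant has distinct rows.

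Several ingredients are borrowed. Counting the roots of a lowest non-vanishing derivative on a line, and bounding the exponents of a lowest Taylor term, both follow Zhang \cite[Section 3]{Zh}. Counting exponents in a box and letting the degree tend to infinity appear in \cite{Zh,YZ}. The vanishing of interpolation determinants at clusters of points is a standard tool in number theory \cite{BP,La}. Applying a valuation to a Pl\"ucker relation is the basic example in the theory of valuated matroids \cite{DW}. No result from these works is assumed.

Section \ref{back} records the elementary facts we need, and Section \ref{proof} contains the proof. Section \ref{curves}, which is not needed for Theorem \ref{main}, recovers the results of \cite[Section 4]{Il} on curves. The finer estimate \cite[Proposition 1.2]{Il}, from which Iliopoulou deduces her theorem, is neither used nor reproved.

\section{Background}\label{back}

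\subsection{Orders of vanishing}

For a polynomial $P$ in any number of variables, $\ord_uP$ is the least order of a partial derivative of $P$ that is non-zero at $u$. Equivalently, it is the least degree of a term in the Taylor expansion at $u$. It does not depend on the choice of affine coordinates, and
\[
\ord_u(PQ)=\ord_uP+\ord_uQ,\qquad \ord_u(P-Q)\geq\min\{\ord_uP,\ord_uQ\}.
\]
One differentiation lowers the order by at most $1$. Restriction to an affine subspace through $u$ does not lower it.

\subsection{The Vandermonde determinant}

Let $p_1,\dots,p_M$ be the monomials of degree at most $D$ in $n$ variables, so that $M=\binom{D+n}{n}$. For $z_1,\dots,z_M\in\R^n$, put
\[
\Delta(z_1,\dots,z_M):=\det\big(p_j(z_i)\big)_{i,j=1}^M.
\]
This polynomial in $nM$ variables is non-zero, since the $M!$ terms of its expansion are distinct monomials. It has degree at most $D$ in each $z_i$, and permuting the $z_i$ changes at most its sign.

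Writing $[u,v]:=\Delta(u,v,z_3,\dots,z_M)$, we have the Pl\"ucker relation
\begin{equation}\label{plucker}
[u,u']\,[v,v']=[u,v]\,[u',v']-[u,v']\,[u',v].
\end{equation}
Indeed, if the last $M-2$ rows are dependent, every bracket is zero. Otherwise, pass to the two-dimensional quotient of $\R^M$ by their span. Up to a common factor the brackets become $2\times2$ determinants, for which \eqref{plucker} is checked by expanding.

\section{Proof}\label{proof}

Let $J$, $D$ and $m$ be as in Proposition \ref{prop}. Fix a list $X=(x_1,\dots,x_M)$ in which each $x\in J$ occurs $m(x)$ times, and set
\[
w:=\ord_X\Delta.
\]
For $x\in J$ and $y\in\R^n$, let $w(x,y)$ be the order of $\Delta$ at the list obtained from $X$ by changing one occurrence of $x$ to $y$. Reordering a list does not affect the order of $\Delta$, so it does not matter which occurrence is changed. Note that $w(x,x)=w$.

\begin{lemma}\label{exchange}
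For all $x,y\in J$, we have $w(x,y)+w(y,x)\geq2w$.
\end{lemma}

\begin{proof}
We may assume that $x\neq y$ and $X=(x,y,x_3,\dots,x_M)$. Regard \eqref{plucker} as an identity between polynomials in $u,u',v,v',z_3,\dots,z_M$, and take orders at the point
\[
u=u'=x,\qquad v=v'=y,\qquad z_i=x_i\quad(i\geq3).
\]
The two brackets on the left have orders $w(y,x)$ and $w(x,y)$. Each of the four brackets on the right has order $w$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
For $x\in J$ and a line $l$ through $x$, define
\[
a(x,l):=w-\min_{y\in l}w(x,y).
\]
Taking $y=x$ shows that $a(x,l)\geq0$.

\smallskip
\textbf{Property (i).} Let $x\in J\cap l$, say $x=x_1$, and put $r=w-a(x,l)$. By the definition of $a(x,l)$, there is a partial derivative $\partial\Delta$ of order $r$ such that
\[
g(y):=(\partial\Delta)(y,x_2,\dots,x_M)
\]
is not identically zero on $l$. We have $\deg g\leq D$ and $\ord_yg\geq w(x,y)-r$. Counting the roots of $g$ on $l$ with multiplicity gives
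\begin{equation}\label{roots}
\sum_{y\in J\cap l}\big(w(x,y)-w+a(x,l)\big)\leq D.
\end{equation}
Now average \eqref{roots} over $x\in J\cap l$. By Lemma \ref{exchange}, the terms $w(x,y)-w$ make a non-negative total contribution. Discarding them leaves $\sum_{x\in J\cap l}a(x,l)\leq D$.

\smallskip
\textbf{Property (ii).} Use coordinates on $\R^n$ whose axes are parallel to $l_1,\dots,l_n$. Since $\ord_X\Delta=w$, there are multi-indices $\alpha_1,\dots,\alpha_M\in\mathbb{Z}_{\geq0}^n$ of total size $w$ with
\begin{equation}\label{lowest}
0\neq\big(\partial_{z_1}^{\alpha_1}\cdots\partial_{z_M}^{\alpha_M}\Delta\big)(X)=\det\big(\partial^{\alpha_i}p_j(x_i)\big)_{i,j=1}^M.
\end{equation}
No two rows of this matrix are equal, so the $m(x)$ multi-indices $\alpha_i$ with $x_i=x$ are distinct. It therefore suffices to show that the $k$-th entry $e$ of any such $\alpha_i$ is at most $a(x,l_k)$.

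Omit from \eqref{lowest} the $e$ differentiations of $z_i$ in the direction of $l_k$. This leaves a derivative of $\Delta$ of order $w-e$. Let $G(y)$ be its value at $X$ with $x_i$ changed to $y$. By \eqref{lowest}, the $e$-th derivative of $G$ along $l_k$ is non-zero at $x$, so $G(y)\neq0$ for some $y\in l_k$. For this $y$ we have $w(x,y)\leq w-e$, and hence $e\leq a(x,l_k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume that $J\neq\emptyset$, and let $S=\sum_{x\in J}N(x)^{1/(n-1)}$. For large $D$, round the numbers $MN(x)^{1/(n-1)}/S$ up or down to positive integers $m(x)$ with sum $M$, and apply Proposition \ref{prop}.

Add up (ii) over the $N(x)$ independent $n$-tuples of lines at $x$. The product belonging to each tuple occurs $n!$ times when the right-hand side below is expanded, so
\[
n!\,N(x)\,m(x)\leq\Big(\sum_{l\in\fL,\ l\ni x}\big(a(x,l)+1\big)\Big)^n.
\]
Taking $n$-th roots, summing over $x$ and using (i), we get
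\begin{equation}\label{sum}
\sum_{x\in J}\big(n!\,N(x)\,m(x)\big)^{1/n}\leq LD+L|J|.
\end{equation}
Divide by $D$ and let $D\to\infty$. Since $n!\,M/D^n\to1$, we have $n!\,m(x)/D^n\to N(x)^{1/(n-1)}/S$. Thus \eqref{sum} becomes $S^{1-1/n}\leq L$, which is the theorem.
\end{proof}

\textbf{Remark.} The proof allows $\fL$ to contain repeated lines. With Hasse derivatives in place of ordinary ones, it works over any infinite field, and hence over any field by extending scalars.

\section{The case of algebraic curves}\label{curves}

Iliopoulou extended her theorem to real algebraic curves and to polynomially parametrised curves of bounded degree, allowing joints at singular points. Curves of arbitrary degree are covered in \cite{TYZ}, where joints are required to be regular points. We allow both arbitrary degree and singular points. Everything in Sections \ref{back} and \ref{proof} holds equally over $\C$, where we now work.

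\subsection{Geometric preliminaries}

An \emph{algebraic curve} $C\subset\C^n$ is a finite union of irreducible curves, and its degree is the sum of their degrees. For $x\in C$ and $v\neq0$, the line $x+\C v$ is \emph{tangent} to $C$ at $x$ if
\begin{equation}\label{tangent}
(y_j-x)/t_j\to v
\end{equation}
for some points $y_j\in C$ and non-zero scalars $t_j\to0$. Passing to a subsequence shows that such a line is tangent to some irreducible component of $C$. Let $\tau(x,\gamma)$ denote the number of tangent lines to a component $\gamma$ at $x$.

Root counting on a line is replaced by the following standard form of B\'ezout's theorem.

\begin{lemma}\label{bezout}
Let $\gamma\subset\C^n$ be an irreducible curve and $g$ a polynomial that is not identically zero on $\gamma$. Then each $\tau(y,\gamma)$ is finite, and
\[
\sum_{y\in\gamma}\tau(y,\gamma)\,\ord_yg\leq\deg\gamma\cdot\deg g.
\]
\end{lemma}

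\begin{proof}
Let $\nu$ be the normalisation of the projective closure of $\gamma$, a map with finite fibres from a compact Riemann surface onto that closure. By B\'ezout's theorem, $g\circ\nu$ has at most $\deg\gamma\cdot\deg g$ zeros, counted with multiplicity (see \cite[Chapters II and III]{Sh}).

Near a preimage of $y\in\gamma$, we can write $\nu(t)=y+t^kv+O(t^{k+1})$ with $k\geq1$ and $v\neq0$. By compactness, every tangent at $y$ is one of the lines $y+\C v$ obtained in this way. Hence $y$ has at least $\tau(y,\gamma)$ preimages, and $g\circ\nu$ vanishes to order at least $\ord_yg$ at each of them.
\end{proof}

\subsection{The estimate for curves}

\begin{theorem}\label{curvethm}
Let $C\subset\C^n$ be an algebraic curve of degree $d$. For $x\in C$, let $N(x)$ count the unordered $n$-tuples of tangent lines to $C$ at $x$ with linearly independent directions. Then
\[
\sum_{x\in C}N(x)^{\frac1{n-1}}\leq d^{\frac n{n-1}}.
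\]
\end{theorem}

\begin{proof}
The set $J=\{x:N(x)>0\}$ consists of singular points of $C$, so it is finite, and we may assume it is non-empty. Choose $m(x)$ as in the proof of Theorem \ref{main}, and define $w$ and $w(x,y)$ as before. For a component $\gamma$ through $x\in J$, put
\[
a(x,\gamma):=w-\min_{y\in\gamma}w(x,y)\geq0.
\]

Choose $g$ as in the proof of (i), with $\gamma$ in place of $l$. Lemma \ref{bezout} gives
\[
\sum_{y\in J\cap\gamma}\tau(y,\gamma)\big(w(x,y)-w+a(x,\gamma)\big)\leq D\deg\gamma.
\]
Average this over $x\in J\cap\gamma$ with weights $\tau(x,\gamma)$. The product $\tau(x,\gamma)\tau(y,\gamma)$ is symmetric in $x$ and $y$, so Lemma \ref{exchange} again lets us discard the terms $w(x,y)-w$. We obtain
\begin{equation}\label{curvei}
\sum_{x\in J\cap\gamma}\tau(x,\gamma)\,a(x,\gamma)\leq D\deg\gamma.
\end{equation}

Next, suppose that lines $l_1,\dots,l_n$ with independent directions are tangent at $x$ to components $\gamma_1,\dots,\gamma_n$, not necessarily distinct. We claim that
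\begin{equation}\label{curveii}
m(x)\leq\prod_{k=1}^n\big(a(x,\gamma_k)+1\big).
\end{equation}
With $e$ and $G$ as in the proof of (ii), it is enough to show that $G$ is not identically zero on $\gamma_k$. Since $G$ comes from a derivative of $\Delta$ of order $w-e$, we have $\ord_xG\geq e$. Thus
\[
G(x+u)=H(u)+O(|u|^{e+1}),
\]
where $H$ is homogeneous of degree $e$. Write $l_k=x+\C v$. By \eqref{lowest}, $H(v)\neq0$. If $y_j\in\gamma_k$ and $t_j$ are as in \eqref{tangent}, then $G(y_j)/t_j^e\to H(v)$, so $G(y_j)\neq0$ for large $j$. This proves \eqref{curveii}.

Finally, give each tangent line at $x\in J$ the weight $a(x,\gamma)$, where $\gamma$ is one component to which it is tangent there. By \eqref{curvei}, the weights of all these point--line pairs add up to at most $dD$, and the number of pairs does not depend on $D$. Using \eqref{curveii} in place of (ii), we obtain \eqref{sum} with right-hand side $dD+O(1)$. Letting $D\to\infty$ finishes the proof as before.
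\end{proof}

For real curves we use the conventions of \cite{Il}. The degree of a real algebraic curve is that of the smallest complex algebraic curve containing it. A tangent line at $x$ is a line through $x$ with direction $f'(0)\neq0$, where $f$ parametrises an arc of the curve starting at $f(0)=x$. For a collection of curves, $N(x)$ counts the $n$-tuples of tangent lines at $x$ with independent directions.

\begin{corollary}
Let $\Gamma$ be a finite collection of curves in $\R^n$. Suppose that each is either a real algebraic curve of degree at most $b$, or is parametrised by real polynomials of degree at most $b$, not all constant. Then
\[
\sum_xN(x)^{\frac1{n-1}}\leq\big(b\,|\Gamma|\big)^{\frac n{n-1}}.
\]
\end{corollary}

\begin{proof}
Each member of $\Gamma$ lies in a complex algebraic curve of degree at most $b$. In the first case this is the definition of degree. In the second, take the Zariski closure of the image of $\C$ under the parametrisation, which meets a generic hyperplane in at most $b$ points.

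The union $C$ of these complex curves has degree at most $b|\Gamma|$. Real tangent lines complexify to tangent lines of $C$, and complexification preserves distinctness and linear independence. Theorem \ref{curvethm} now applies.
\end{proof}

\end{document}
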